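\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\h}{{\mathcal H}}
\renewcommand{\O}{{\mathcal O}}
\renewcommand{\P}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coh}{{\operatorname{coh}}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rarrow}{\longrightarrow}

\newenvironment{thm}[1]{\par\smallskip{\sffamily #1.}\slshape}{\par\smallskip}
\newenvironment{rem}[1]{\par\smallskip{\sffamily #1:}}{\par\smallskip}
\newcommand{\pr}[1]{\textit{#1}:}
\newcommand{\Qed}{\qed\par\smallskip}

\begin{document}
\title{All geometric stability conditions\\ have the ample property}
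\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $X$ is a projective scheme over a field $\kk$ and
$\D=\D^b_\coh(X)$. The cohomology sheaves of $E\in\D$ are written
$\h^i(E)$. Points of $X$ are closed points, and $\O_x$ is the skyscraper
sheaf of the residue field at $x$.

A \textit{stability condition} $\sigma=(Z,\P)$ on $\D$ \cite{Br1}
consists of a homomorphism $Z\colon K_0(\D)\to\C$ and full additive
subcategories $\P(\phi)$, $\phi\in\R$, whose nonzero objects are called
\textit{semistable of phase} $\phi$. One requires that $Z$ send these
objects to $\R_{>0}\,e^{i\pi\phi}$, that $\P(\phi+1)=\P(\phi)[1]$, that
$\Hom(\P(\phi),\P(\psi))=0$ for $\phi>\psi$, and that every nonzero
object $E$ have a finite filtration with semistable factors of decreasing
phases. The largest and the smallest of these phases are $\phi^+(E)$ and
$\phi^-(E)$; we put $\phi^-(0)=+\infty$. For an interval $I$, the objects
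with all phases in $I$ form a subcategory $\P(I)$ closed under extensions.
Each $\P(c-1,c]$ is the heart of a bounded $t$-structure.
We always assume that
\begin{equation}\tag{$*$}
 \delta=\inf\{\,|Z(E)| : E\text{ is semistable}\,\}>0.
\end{equation}
Such stability conditions are called reasonable in~\cite{CP}.
The usual support property implies $(*)$, since it bounds $|Z(E)|$ from
below by a fixed multiple of the norm of a nonzero lattice vector.

A stability condition is \textit{geometric} if all the sheaves $\O_x$ are
stable of one phase, that is, simple in one category $\P(\phi)$.
After a rotation this phase is~$1$. By the work of C.~Li~\cite{Li} and its
extension in~\cite{LLL}, geometric stability conditions exist on every
projective scheme. On a smooth complex projective variety with finite
Albanese morphism, all numerical stability conditions are
geometric~\cite{FLZ}.

This definition mentions only sheaves of finite length, and one would like
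to know what it implies for the others. In his comparison of Bridgeland
and Gieseker stability, C.~Xu \cite[Definition~3.8]{Xu} says that $\sigma$
has the \textit{ample property} with respect to an ample line bundle $L$
if every coherent sheaf $F$ satisfies $F\ot L^m\in\P(0,1]$ for $m\gg0$.
He conjectures \cite[Conjecture~3.12]{Xu} that on a smooth polarized
variety this holds for every geometric stability condition in which the
skyscraper sheaves have phase~$1$.

We prove this conjecture, for singular schemes as well. It follows from
a formula that holds whether or not $\sigma$ is geometric.

\begin{thm}{Theorem}
Let $\sigma$ be a stability condition on $\D$ satisfying $(*)$, and let
$L$ be an ample line bundle. For every nonzero $E\in\D$ one has
$$
 \lim_{m\to+\infty}\phi^-(E\ot L^m)=
 \inf\{\,\phi^-(\O_x)-i : i\in\Z,\ x\in\supp\h^i(E)\,\},
$$
and this number is finite.
\end{thm}

In particular, the limit does not depend on $L$. Part~(a) of the next
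statement, with $\eps=1$, contains Xu's conjecture.

\begin{thm}{Corollary}
Assume in addition that all $\O_x$ are semistable of phase~$1$, and let
$\eps>0$.

\textup{(a)} Every coherent sheaf $F$ satisfies
$F\ot L^m\in\P(1-\eps,1]$ for $m\gg0$.

\textup{(b)} For every $c\in\R$, the realization functor
$\D^b(\P(c-1,c])\rarrow\D$ is an equivalence.

\textup{(c)} There is an integer $m_0$ such that, for all $m\ge m_0$ and
all nonzero $E\in\D$,
\begin{align*}
 \phi^-(E)\ge\eps&\implies H^i(X,E\ot L^{m})=0\text{ \ for }i>0,\\
 \phi^+(E)\le1-\eps&\implies H^i(X,E\ot L^{-m})=0\text{ \ for }i\le0.
\end{align*}
\end{thm}

Conversely, if (a) holds for all $\eps$, then the $\O_x$ are semistable of
phase~$1$, because twisting does not change them. The passage from the
ample property to a statement like (b) is due to Xu~\cite{Xu}; we include
an argument valid in our generality. Part~(c) is a form of Serre's
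vanishing theorem in which the bound depends on the phases of $E$ and not
on its class.

The closest earlier results are those of Abramovich and
Polishchuk~\cite{AP,Po}. Starting from a noetherian heart, they construct
$t$-structures on products with a projective base by means of large ample
twists, and they prove that lying in the heart is an open condition in
families. Bayer and Macr\`\i~\cite{BM} applied this to families of
semistable objects over curves. For smooth $X$ and a noetherian heart, the
ample property is essentially the case of that theory in which the family
is the diagonal. From~\cite{AP} we borrow the idea of treating the
cohomology objects of the twists $E\ot L^m$ as a graded module. Our proof
needs neither $t$-structures on products nor a deformation of $\sigma$ to
a stability condition with noetherian heart, and this is why $(*)$
suffices. It is an induction on hypersurface sections, patterned after
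Mumford's bound for regularity \cite[Lecture~14]{Mu}. We do not obtain
a rate of convergence.

\section{Reduction to a Lower Bound}

Write $E(m)=E\ot L^m$. We use constantly that
$\phi^-(B)\ge\min(\phi^-(A),\phi^-(C))$ for an exact triangle
$A\to B\to C\to A[1]$. The argument for part~(b) below is standard;
compare \cite[Lemma~10.1]{Br2}.

\begin{thm}{Proposition}
\textup{(a)} Let $C\in\D$ be a nonzero complex supported at one point $x$,
and let $i$ be the largest integer with $\h^i(C)\ne0$. Then
$\phi^-(C)=\phi^-(\O_x)-i$.

\textup{(b)} If $\phi^+(\O_x)\le b$ for all $x$, then $\phi^+(F)\le b$
for every nonzero coherent sheaf~$F$.
\end{thm}

\pr{Proof}
(a) Put $\psi=\phi^-(\O_x)-i$. A complex supported at $x$ with cohomology
in degrees $\le i$ is an iterated extension of objects $\O_x[-j]$ with
$j\le i$, so its phases are at least $\psi$. This applies to $C$.
A surjection $\h^i(C)\to\O_x$ gives a triangle
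$$
 C'\rarrow C\rarrow\O_x[-i]\rarrow C'[1],
$$
and the same remark applies to $C'$. Hence
$\psi\ge\min(\phi^-(C),\psi+1)$, which forces $\phi^-(C)\le\psi$.

(b) Let $B$ be semistable of phase greater than $b$, and let $\h^j(B)$ be
its highest nonzero cohomology sheaf. For $x$ in the support of this sheaf
there is a nonzero morphism $B\to\O_x[-j]$, so $j<0$. Therefore
$\Hom(B,F)=0$, and $B$ cannot be the first semistable factor of $F$.
\Qed

The main step is one half of the Theorem. It is proved in Section~3.

\begin{thm}{Main Lemma}
Let $a\in\R$ and $E\in\D$. Suppose that $\phi^-(\O_x)-i\ge a$ whenever
$x\in\supp\h^i(E)$. Then $\liminf_{m\to+\infty}\phi^-(E(m))\ge a$.
\end{thm}

\pr{Proof of Theorem}
For $x\in\supp E$, let $i_x$ be the largest $i$ with $x\in\supp\h^i(E)$,
and put $a_x=\phi^-(\O_x)-i_x$. The right-hand side of the formula is
$a=\inf_x a_x$.

Choose sections $s_1,\dots,s_n$ of a positive power $L^q$ without common
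zeros. Their Koszul complex is acyclic, so $E(m)$ is an iterated extension
of objects $E(m-jq)[j-1]$ with $1\le j\le n$. Thus
$$
 \phi^-(E(m))\ge\min_{1\le j\le n}\phi^-(E(m-jq)).
$$
By induction on $m$, there is $\lambda\in\R$ with
$\phi^-(E(m))\ge\lambda$ for all $m\ge0$.

Now fix $x\in\supp E$. Choose sections $g_1,\dots,g_p$ of a positive power
$L^r$ whose only common zero is $x$, and let $K$ be their Koszul complex,
placed in degrees from $-p$ to~$0$. The complex $K\ot E(m)$ is supported
at $x$. By Nakayama's lemma its highest nonzero cohomology sheaf is in
degree $i_x$. It is an iterated extension of $E(m)$ and of objects
$E(m-jr)[j]$ with $1\le j\le p$. So part~(a) of the Proposition gives
\begin{equation}\label{eq:koszul}
 a_x\ge\min\Bigl(\phi^-(E(m)),\ 1+\min_{1\le j\le p}\phi^-(E(m-jr))\Bigr)
\end{equation}
for every $m$. Taking $m\ge pr$ we get $a_x\ge\lambda$. Hence $a$ is
finite, and the Main Lemma gives $\liminf\phi^-(E(m))\ge a$.

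Finally, take any $x$ with $a_x<a+1/2$. For $m\gg0$ the second entry of
the minimum in~\eqref{eq:koszul} exceeds $a+1/2$, so
$\phi^-(E(m))\le a_x$. Since $a_x$ can be taken arbitrarily close to $a$,
we obtain $\limsup\phi^-(E(m))\le a$.
\Qed

We shall also need duality. Let $\omega^\bullet$ be the dualizing complex
of $X$ over $\kk$, and put
$\DD=R\mathcal{H}om(-,\omega^\bullet)$. This is an involutive
anti-equivalence of $\D$ with $\DD\O_x\simeq\O_x$ and
$H^i(X,\DD E)\simeq H^{-i}(X,E)^*$. The formulas
$$
 \P^\vee(\phi)=\DD\P(2-\phi),\qquad Z^\vee(E)=\overline{Z(\DD E)}
$$
define a stability condition $\sigma^\vee$, which again satisfies $(*)$.
If the $\O_x$ are semistable of phase~$1$ for $\sigma$, the same is true
for $\sigma^\vee$.

\smallskip
\pr{Proof of Corollary}
(a) For $F\ne0$ the Theorem gives $\phi^-(F(m))\to1$, while
$\phi^+(F(m))\le1$ by part~(b) of the Proposition.

(b) After a shift we may assume $1\le c<2$. Put $\A=\P(c-1,c]$, and let
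$(\D_\A^{\le0},\D_\A^{\ge0})$ be the corresponding $t$-structure. All
coherent sheaves lie in $\D_\A^{\ge0}$. For $m\gg0$ a sheaf $F$ embeds
into $F(m)\ot H^0(X,L^m)^*$, which belongs to $\A$ by~(a). Taking a right
resolution by such sheaves and truncating it in a high degree, we can
represent any object of $\D$ by a bounded complex $G$ of coherent sheaves
with $G^i\in\A$ for all $i\le0$.

By \cite[Proposition~3.1.16]{BBD}, the realization functor is an
equivalence provided that every morphism $f\colon A[-n]\to B$, with
$A,B\in\A$ and $n>0$, is annihilated by a monomorphism $B\to B'$ in $\A$.
Represent the cone of $f$ by a complex $G$ as above, and let $B'$ be the
quotient complex formed by its terms of degrees $\le0$. Then
$B'\in\D_\A^{\le0}$, and the composition $B\to G\to B'$ annihilates $f$.
The cone of $B\to G$ is $A[1-n]$. The cone of $G\to B'$ is isomorphic to
a complex of sheaves in degrees $\ge0$. Both lie in $\D_\A^{\ge0}$, so the
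cone of $B\to B'$ lies there as well. It follows that $B'\in\A$ and that
$B\to B'$ is a monomorphism.

(c) By (a), $\phi^-(L^m)>1-\eps$ for all large $m$. For these $m$ we have
$\Hom(L^m,E[i])=0$ whenever $\phi^+(E)\le1-\eps$ and $i\le0$. This is the
second implication. If $\phi^-(E)\ge\eps$, then the phases of
$(\DD E)[-1]$ with respect to $\sigma^\vee$ are at most $1-\eps$. The
second implication for $\sigma^\vee$ gives $H^i(X,\DD(E(m)))=0$ for $i<0$
and for $m$ beyond a bound independent of $E$. By duality this is the
first implication.
\Qed

\begin{rem}{Remark 1}
Let $X$ be smooth of pure dimension $d$, and let $\sigma$ be any stability
condition satisfying $(*)$. Put $a=\inf_x\phi^-(\O_x)$ and
$b=\sup_x\phi^+(\O_x)$. Since $\DD(\omega_X(m))=L^{-m}[d]$, the Theorem
applied to $\sigma^\vee$ and $E=\omega_X$ gives $\phi^+(L^{-m})\to b-d$.
Consequently
$$
 \lim_{m\to+\infty}\bigl(\phi^-(L^m)-\phi^+(L^{-m})\bigr)=d-(b-a).
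$$
So the powers of a single ample line bundle decide whether all skyscraper
sheaves are semistable of one phase: this happens exactly when the limit
is~$d$.
\end{rem}

\begin{rem}{Remark 2}
For very ample $L$, the bound on $m$ in part~(a) of the Corollary depends
on $F$ only through its Castelnuovo--Mumford regularity. To see this, put
$d=\dim X$ and choose $R\ge1$ such that $\O_X$ is $R$-regular. If $F$ is
$0$-regular, then by Mumford's theorem \cite[Lecture~14]{Mu} and the long
exact cohomology sequence, the map $H^0(X,F)\ot\O_X\to F$ is surjective
with $R$-regular kernel. Repeating this, as in~\cite{Ar}, we get an exact
sequence
$$
 0\rarrow F'\rarrow G_{d-1}\rarrow\dotsb\rarrow G_0\rarrow F\rarrow0,
$$
where $G_j$ is a sum of copies of $L^{-jR}$. The dual of any coherent
sheaf has cohomology in degrees from $-d$ to~$0$. Hence part~(b) of the
Proposition, applied to $\sigma^\vee$, gives $\phi^-(F'(m))\ge1-d$.
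Therefore $\phi^-(F(m))>1-\eps$ as soon as $\phi^-(L^{m-jR})>1-\eps$ for
$0\le j<d$, and this condition does not involve $F$.
\end{rem}

\section{Proof of the Main Lemma}

The hearts $\P(c-1,c]$ need not be noetherian. Condition $(*)$ provides
the following substitute. Recall that $\phi^-$ does not decrease when one
passes from an object of such a heart to a quotient.

\begin{thm}{Lemma 1}
Let $c\in\R$ and $0<\eta<1/2$. Let $N_0\to N_1\to\dotsb$ be epimorphisms
in $\P(c-1,c]$ whose kernels lie in $\P(c-1+2\eta,c]$. Then all but
finitely many of them are isomorphisms.
\end{thm}

\pr{Proof}
We have $\phi^-(N_m)\ge\phi^-(N_0)>c-1$. After decreasing $\eta$, we may
therefore assume that all $N_m$ also lie in $\P(c-1+2\eta,c]$. Put
$\theta=c-1+\eta$ and consider the additive function
$$
 \ell(B)=\operatorname{Im}\bigl(e^{-i\pi\theta}Z(B)\bigr).
$$
For a phase $\phi\in(c-1+2\eta,c]$ we have $\eta<\phi-\theta\le1-\eta$.
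Summing over the semistable factors, we find
$\ell(B)\ge\delta\sin\pi\eta$ for every nonzero $B\in\P(c-1+2\eta,c]$.
Thus the numbers $\ell(N_m)$ are nonnegative, and they drop by at least
$\delta\sin\pi\eta$ at each step with nonzero kernel. There can be only
finitely many such steps.
\Qed

The second lemma is a form of the Nullstellensatz.

\begin{thm}{Lemma 2}
Let $N_m$, $m\ge0$, be objects of a $\kk$-linear abelian category with
finite-dimensional spaces of morphisms. Let $s,t\colon N_m\to N_{m+1}$ be
morphisms, given for all $m$, with $st=ts$. Suppose that $s$ is an
isomorphism for $m\gg0$. Suppose also that for each nonzero binary form
$g$ over $\kk$ of degree $r\ge1$, the morphism
$g(s,t)\colon N_{m-r}\to N_m$ is an epimorphism for $m\gg0$.
Then $N_m=0$ for $m\gg0$.
\end{thm}

\pr{Proof}
Use $s$ to identify all $N_m$ with large $m$ with one object $N$. Since
$st=ts$, the morphisms $t$ become a single element $u\in\End(N)$. This
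algebra is finite-dimensional, so $p(u)=0$ for some polynomial $p$ over
$\kk$ of degree $r\ge1$. The nonzero form $g(s,t)=s^rp(t/s)$ then acts by
zero for all large $m$. It also acts by an epimorphism, so $N=0$.
\Qed

\pr{Proof of Main Lemma}
The hypothesis on $E$ is unchanged by twisting. Replacing $L$ by a power
$L^q$, and $E$ by each of $E,E(1),\dots,E(q-1)$ in turn, we may assume that
$L$ is very ample. We argue by noetherian induction on $\supp E$. If the
support is finite, then $E(m)$ is an iterated extension of objects
$\O_x[-i]$ with $x\in\supp\h^i(E)$, so $\phi^-(E(m))\ge a$ for all $m$.

Otherwise $\supp E$ contains an integral closed subscheme $Y$ of positive
dimension. Its function field is generated by ratios of sections of $L$.
So we can choose $s,t\in H^0(X,L)$ such that $s|_Y\ne0$ and the rational
function $t/s$ on $Y$ is transcendental over $\kk$. For a nonzero binary
form $g$ over $\kk$ of degree $r\ge1$, define $E_g$ by the triangle
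$$
 E(-r)\xrightarrow{\ g(s,t)\ }E\rarrow E_g\rarrow E(-r)[1].
$$
The section $g(s,t)$ does not vanish identically on $Y$, so $\supp E_g$ is
a proper closed subset of $\supp E$. Moreover, $\supp\h^i(E_g)$ is
contained in $\supp\h^i(E)\cup\supp\h^{i+1}(E)$, so $E_g$ satisfies the
hypothesis with the same $a$. By induction,
\begin{equation}\label{eq:induction}
 \liminf_{m\to+\infty}\phi^-(E_g(m))\ge a\qquad\text{for every such }g.
\end{equation}

Fix $c<a$, and choose $0<\eta<1/2$ with $c+2\eta<a$. Put $\A=\P(c-1,c]$
and let $H^j_\A\colon\D\to\A$ be the cohomology functors of this heart.
They are $\kk$-linear. Spaces of morphisms in $\A$ are finite-dimensional
because $X$ is projective. An object $B$ satisfies $\phi^-(B)>c$ if and
only if $H^j_\A(B)=0$ for all $j\ge0$. We shall prove this vanishing for
$B=E(m)$ and $m\gg0$.

By~\eqref{eq:induction}, for each $g$ and all $m$ beyond a bound depending
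on $g$, we have $\phi^-(E_g(m))>c+2\eta$. For such $m$,
$$
 H^j_\A(E_g(m))=0\text{ \ for }j\ge0,\qquad
 H^{-1}_\A(E_g(m))\in\P(c-1+2\eta,c].
$$
Write $N^j_m=H^j_\A(E(m))$. For the same $m$ and all $j\ge0$ we obtain
exact sequences in~$\A$
$$
 H^{j-1}_\A(E_g(m))\rarrow N^j_{m-r}\xrightarrow{\ g(s,t)\ }N^j_m
 \rarrow0.
$$

First take $g(s,t)=s$. For $j\ge1$ the morphism
$s\colon N^j_{m-1}\to N^j_m$ is an isomorphism for all $m$ beyond a bound
independent of $j$. Since the $t$-structure is bounded, there is therefore
an integer $J$ such that, for all large $m$, we have $N^j_m=0$ for every
$j>J$. For $j=0$ and large $m$, the morphism $s$ is an epimorphism whose
kernel is a quotient in $\A$ of an object of $\P(c-1+2\eta,c]$. This
kernel again lies in $\P(c-1+2\eta,c]$. By Lemma~1, $s$ is an isomorphism
for $m\gg0$ in the case $j=0$ as well.

The exact sequences for arbitrary $g$ now show that Lemma~2 applies to the
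objects $N^j_m$ for each $j$ with $0\le j\le J$. Hence for $m\gg0$ we have
$N^j_m=0$ for all $j\ge0$, that is, $\phi^-(E(m))>c$. Since $c<a$ was
arbitrary, the Main Lemma follows.
\Qed

\begin{rem}{Remark 3}
The same induction gives the ample property for the heart $\A$ of any
bounded $t$-structure on $\D$, provided that $\A$ is noetherian and
contains all $\O_x$. One proves that $E(m)\in\D_\A^{\le0}$ for $m\gg0$
whenever $E$ has cohomology sheaves in degrees $\le0$, using the ascending
chain of the kernels of $N_0\to N_m$ in place of Lemma~1. The proof of
part~(b) of the Proposition shows that $\Coh X\subset\D_\A^{\ge0}$.
For general $t$-structures some finiteness assumption is needed. If $X$ is
smooth of pure dimension $d>0$, then the heart $\DD(\Coh X)$ contains all
$\O_x$ and all $L^m[d]$, and so it contains no power of~$L$.
\end{rem}

\end{document}
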